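\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\nn}{\mathfrak n}
\newcommand{\dd}{\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\title{A short proof of ergodicity for viscous scalar conservation laws
with a degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peng and Su proved that a viscous scalar conservation law on $\T^d$, with
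polynomial flux and finitely many forced modes, has a unique invariant
measure in $H^\nn$, $\nn=\lfloor d/2+1\rfloor$, under a H\"ormander-type
condition. We give a short and self-contained proof, in which that condition
plays no part in existence or uniqueness. Uniqueness follows from one
deterministic estimate, obtained by testing the equation for the difference of
two solutions against an arctangent. A separate short argument recovers the
absolute continuity of the finite-dimensional projections of the invariant
measure.
\end{abstract}

\noindent\textbf{Keywords:} stochastic conservation laws, invariant measure,
logarithmic estimate.

\section{Introduction and main results}

\subsection{Introduction}

This paper concerns the invariant measures of the equation
\begin{equation}\label{eq}
\dd u_t+\dv A(u_t)\,\dd t=\nu\Delta u_t\,\dd t+\dd\eta_t,
\qquad x\in\T^d=\R^d/2\pi\Z^d .
\end{equation}
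Here $\nu>0$, the flux $A:\R\to\R^d$ is a polynomial, $u_t$ has mean zero, and
$\eta$ is a Wiener process with finitely many Fourier modes.

For the Burgers equation on the circle, unique ergodicity goes back to Sinai
\cite{Si} in the viscous case and to E, Khanin, Mazel and Sinai \cite{EKMS} in
the inviscid case. Boritchev \cite{Bor} treated strongly convex fluxes.
Debussche and Vovelle \cite{DV} treated inviscid equations in any dimension
with a non-degenerate sub-quadratic flux. For $\nu>0$ and $d=1$, Martel and
Reygner \cite{MR} needed no non-degeneracy of either the flux or the noise.
The proofs in \cite{Bor,DV,MR} combine the $L^1$ contraction with the fact that
solutions become small during long periods of small noise.

Another approach is to show that the $L^1$ contraction is strict; see
\cite{DGR} on the line and \cite{DR} for Dirichlet boundary conditions.
Djurdjevac and Shirikyan \cite{DS} obtain strict contraction on the circle from
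the parabolic Harnack inequality. They point out, without giving details, that
their method extends to higher dimensions, and to white noise by means of return
times to a bounded set.

Peng and Su \cite{PS} proved unique ergodicity of \eqref{eq} in every dimension
under a H\"ormander-type condition. They establish irreducibility and the
e-property, the latter by a localized version of the Malliavin calculus
method of Hairer and Mattingly \cite{HM06,HM11}.

We prove their theorem as follows. The difference $w$ of two solutions driven
by the same noise has mean zero and satisfies a linear equation
$\partial_tw+\dv(aw)=\nu\Delta w$. Testing it against $\arctan(Tw)$ bounds the
average of $\|\nabla\arsinh(Tw)\|_{L^2}^2$ over $[0,T]$, uniformly in $T$. But
$\arsinh(Tw)$ is about $\log T$ where $w>0$ and about $-\log T$ where $w<0$,
unless $w$ is small. By the Poincar\'e inequality, $w$ must therefore be small
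on average.

The only probabilistic input to this argument is a time-averaged moment bound,
which is needed for existence anyway. It uses no irreducibility, return times,
Harnack inequality, maximum principle or Malliavin calculus, and it does not
rely on the $L^1$ contraction. It also needs no H\"ormander-type condition. In
view of \cite{MR,DS} this last fact is to be expected, and our contribution is
the proof. The rate it yields is only logarithmic, whereas the method of
\cite{DR,DS} gives exponential rates.

The ingredients have precedents. Bounding the gradient of the logarithm of a
solution is an idea of Nash \cite{Na}. For elliptic equations with a term
$\dv(aw)$, the bound on $\nabla\log(1+|w|)$ by the $L^2$ norm of $a$ is used by
Droniou \cite{Dr} and Boccardo \cite{Boc}. Our estimate is a rescaled parabolic
version of theirs. The construction of solutions and of an invariant measure
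follows the usual scheme, as in \cite{MR}. The proof of the second main result
follows the strategy of \cite{MP,HM11,PS}, with the estimates on Wiener
polynomials replaced by the roughness of Brownian paths in the spirit of
\cite{FS}.

\subsection{Main results}

Lebesgue measure on $\T^d$ is normalized to have mass one. We write
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of
$L^2$, and $\hat u(k)=\int ue^{-ik\cdot x}\dd x$. Let $H$, $H^\nn$ and $X$ be the
subspaces of mean-zero functions in $L^2$, $W^{\nn,2}$ and $C(\T^d)$, where
$\nn=\lfloor d/2+1\rfloor$. Since $\nn>d/2$, we have $H^\nn\subset X$. The Borel
$\sigma$-algebras of $H^\nn$ and $X$ are generated by the Fourier coefficients,
and $H^\nn$ is a Borel subset of $X$.

For $k\in\Z^d_*=\Z^d\setminus\{0\}$, put $e_k=\sin(k\cdot x)$ if the first
nonzero coordinate of $k$ is positive, and $e_k=-\cos(k\cdot x)$ otherwise. The
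flux and the noise are
\[
A(r)=\sum_{j=0}^qc_jr^j,\qquad \eta_t=\sum_{k\in\cZ_0}b_ke_kW^k_t .
\]
Here $q\ge1$, $c_j\in\R^d$, $c_q\neq0$, $b_k\in\R$, the set
$\cZ_0=-\cZ_0\subset\Z^d_*$ is finite, and $W=(W^k)$ is a standard Brownian
motion in $\R^{\cZ_0}$. A solution is an adapted process with continuous paths
in $X$ that satisfies \eqref{eq} in the sense of distributions.

Following \cite{PS}, let $\mathbb L$ be the set of sums of $q-1$ elements of
$\cZ_0$, so that $\mathbb L=\{0\}$ if $q=1$. Set
\begin{gather*}
\cZ_m=\{k+\ell:\ k\in\cZ_{m-1},\ \ell\in\mathbb L,\ c_q\cdot(k+\ell)\ne0\},
\qquad \cZ_\infty=\bigcup_{m\ge0}\cZ_m,\\
\tilde H=\{u\in H:\ \hat u(k)=0\text{ for all }k\notin\cZ_\infty\},
\qquad \tilde H^\nn=\tilde H\cap H^\nn .
\end{gather*}
The set $\cZ_\infty$ is symmetric, so $\tilde H$ is the closed span of
$\{e_k:k\in\cZ_\infty\}$.

\begin{condition}[H\"ormander-type condition of \cite{PS}]\label{hor}
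We have $q\ge2$, and $c_1\cdot k=\dots=c_q\cdot k=0$ for every
$k\in\Z^d_*\setminus\cZ_\infty$.
\end{condition}

\subsubsection{The first main result}

We begin with well-posedness, which is proved in Section~\ref{s:pre}.

\begin{proposition}\label{p:wp}
For every $u_0\in X$, equation \eqref{eq} has a unique global solution, and
these solutions define a Feller semigroup $P_t$ on $X$. Almost surely,
$u\in C((0,\infty),C^\infty(\T^d))$, and $u\in C([0,\infty),H^\nn)$ if
$u_0\in H^\nn$. For every even $p\ge2$ and every $T>0$,
\begin{equation}\label{mom}
\E\int_0^T\|u_t\|_{L^p}^p\,\dd t\le C_p\big(\|u_0\|_{L^p}^p+T\big).
\end{equation}
\end{proposition}

In particular $P_t$ restricts to a Markov semigroup on $H^\nn$, which is the
one studied in \cite{PS}. The next theorem contains the first main theorem of
that paper.

\begin{theorem}\label{t:main}
\begin{itemize}
\item[(i)] For every flux and noise as above, $P_t$ has exactly one invariant
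probability measure $\mu$ on $H^\nn$.
\item[(ii)] Suppose that $q=1$ or that Condition~\ref{hor} holds. Then solutions
starting in $\tilde H^\nn$ stay there, and $P_t$ has exactly one invariant
probability measure $\tilde\mu$ on $\tilde H^\nn$. Moreover,
$\mu=\tilde\mu\otimes\delta_0$ on
$H^\nn=\tilde H^\nn\oplus(\tilde H^\nn)^\perp$.
\end{itemize}
\end{theorem}

The proof uses two more propositions. The first is routine and is proved in
Appendix~\ref{s:ex}. The second is the key estimate and is proved in
Section~\ref{s:key}.

\begin{proposition}\label{p:ex}
As $T\to\infty$ along a suitable sequence, the measures
$\frac1T\int_0^TP_t(0,\cdot)\,\dd t$ converge weakly on $X$ to an invariant
probability measure $\mu$.
\end{proposition}

\begin{proposition}\label{p:key}
Let $T>1$, and let $a:[0,T]\times\T^d\to\R^d$ and $w\in C([0,T],X)$ be continuous.
Suppose that, for $t>0$, they are smooth in $x$ and satisfy
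\begin{equation}\label{lin}
\partial_tw+\dv(aw)=\nu\Delta w
\end{equation}
in the classical sense. Then
\[
\frac1T\int_0^T\|w_t\|_{L^1}\dd t\le\frac1{\sqrt T}+\frac1{\log T}
\left(\frac\pi\nu\|w_0\|_{L^1}
+\frac1T\int_0^T\Big(\|w_t\|^2+\frac{\|a_t\|^2}{\nu^2}\Big)\dd t\right).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Existence.} Take $\mu$ from Proposition~\ref{p:ex}. Solutions are smooth
at time $1$, so $\mu(H^\nn)=\int P_1(u_0,H^\nn)\,\mu(\dd u_0)=1$.

\emph{Uniqueness.} Let $u,v$ be the solutions starting from $u_0,v_0\in H^\nn$
and driven by the same noise. Then $w=u-v$ solves \eqref{lin} with
$a=\int_0^1A'(v+\theta w)\,\dd\theta$, and
$w^2+|a|^2\le C(1+u^{2q}+v^{2q})$. Proposition~\ref{p:key} and \eqref{mom} with
$p=2q$ give
\begin{equation}\label{sync}
\frac1T\int_0^T\E\|u_t-v_t\|_{L^1}\,\dd t\le\frac{C(u_0,v_0)}{\log T},
\qquad T\ge2 .
\end{equation}
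Let $\mu,\mu'$ be invariant probability measures on $H^\nn$, and let
$f(u)=e^{i\langle u,g\rangle}$ with $g$ a real trigonometric polynomial. By
invariance,
\[
\int f\,\dd\mu-\int f\,\dd\mu'=\iint\left(\frac1T\int_0^T
\big(P_tf(u_0)-P_tf(v_0)\big)\dd t\right)\mu(\dd u_0)\,\mu'(\dd v_0).
\]
The integrand is bounded by $2$. It tends to $0$ as $T\to\infty$ by
\eqref{sync}, because $f$ is Lipschitz for the $L^1$ norm. By dominated
convergence, $\mu$ and $\mu'$ have the same characteristic function. Hence
$\mu=\mu'$, which proves (i).

\emph{Proof of \textup{(ii)}.} Let $k\in\Z^d_*\setminus\cZ_\infty$, so that
$\hat\eta_t(k)=0$. The $k$-th Fourier coefficient of $\dv A(u)$ vanishes under
Condition~\ref{hor}, and equals $i(c_1\cdot k)\hat u(k)$ if $q=1$. In both cases
\[
|\hat u_t(k)|=e^{-\nu|k|^2t}\,|\hat u_0(k)| .
\]
So the dynamics preserves $\tilde H^\nn$ and the closed subspace
$X\cap\tilde H$ of $X$. The latter contains $0$, and therefore carries $\mu$ by
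Proposition~\ref{p:ex}. Thus $\mu(\tilde H^\nn)=1$, which means that
$\mu=\tilde\mu\otimes\delta_0$ with $\tilde\mu$ invariant on $\tilde H^\nn$.
Every invariant probability measure on $\tilde H^\nn$ is also one on $H^\nn$, so
$\tilde\mu$ is unique by (i).
\end{proof}

\subsubsection{The second main result}

The next theorem contains the second main theorem of \cite{PS}. Neither it nor
Section~\ref{s:span} is used in the proof of Theorem~\ref{t:main}.

\begin{theorem}\label{t:ac}
Assume that $b_k\neq0$ for all $k\in\cZ_0$. Let $\Pi$ be the orthogonal
projection of $H$ onto a finite-dimensional subspace $F\subset\tilde H$. Then
$\mu\circ\Pi^{-1}$ is absolutely continuous with respect to Lebesgue measure on
$F$.
\end{theorem}

Fix $u_0\in X$, and let $\mathcal W_T$ be the Banach space of continuous paths
$[0,T]\to\R^{\cZ_0}$ that start at $0$. By Proposition~\ref{p:wp} and
Lemma~\ref{l:loc}(a) below, $\Psi(W)=\Pi u_1$ is a $C^1$ map on an open subset of
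$\mathcal W_1$ of full Wiener measure. Choose smooth paths
$h_1,h_2,\ldots\in\mathcal W_1$ whose derivatives form an orthonormal basis of
$L^2([0,1],\R^{\cZ_0})$. The following is proved in Section~\ref{s:span}.

\begin{proposition}\label{p:span}
Under the assumptions of Theorem~\ref{t:ac}, the vectors $D\Psi(W)h_i$,
$i\ge1$, span $F$ almost surely.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:ac}]
We use the elementary $C^1$ case of the Bouleau--Hirsch argument \cite{BH}. Let
$N\subset F$ be a Borel set of measure zero. For a set $I$ of $\dim F$ indices,
let $O_I$ be the open set of paths for which $(D\Psi(W)h_i)_{i\in I}$ is a basis
of $F$. Write $W=W'+\sum_{i\in I}\xi_ih_i$ with
$\xi_i=\int_0^1\dot h_i\cdot\dd W$. Then $\xi$ is a standard Gaussian vector
independent of $W'$.

For fixed $W'$, the map $\xi\mapsto\Psi(W)$ is a local diffeomorphism on the open
set $\{\xi:W\in O_I\}$, so the preimage of $N$ in that set has measure zero.
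Hence $\mathbb P(W\in O_I,\ \Psi(W)\in N)=0$. By Proposition~\ref{p:span}, the
countably many sets $O_I$ cover almost all paths. Thus
$P_1(u_0,\Pi^{-1}N)=0$ for every $u_0$, and integrating against $\mu$ gives
$\mu(\Pi^{-1}N)=0$.
\end{proof}

\subsection{Organization of the paper}

Section~\ref{s:pre} constructs the solutions and proves the moment bound.
Section~\ref{s:key} proves the key estimate and can be read on its own.
Section~\ref{s:span} proves Proposition~\ref{p:span}. Appendix~\ref{s:ex}
constructs an invariant measure.

\section{Preliminaries}\label{s:pre}

\subsection{Notation}

The letters $C,c$ denote positive constants that may depend on the data of
\eqref{eq} and on the exponents involved. We write $C^s$, $s\ge0$, for the usual
H\"older spaces on $\T^d$, and $S_t=e^{\nu t\Delta}$. We use the standard heat
semigroup estimate
\begin{equation}\label{heat}
\|S_t\dv G\|_{E'}\le K(t)\|G\|_E,\qquad K(t)=Ct^{-7/8}e^{-\nu t/2},
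\end{equation}
for the pairs
\[
(E,E')=(L^{2d},C^{1/4}),\qquad(C^s,C^{s+1/2}),\qquad(W^{\nn,2},W^{\nn,2}).
\]
Indeed, for $t\le1$ the $j$-th derivatives of the heat kernel have norm at most
$Ct^{-j/2-d/(2r)}$ in $L^{r/(r-1)}$, $1\le r\le\infty$. By interpolation, the
three operator norms are at most $Ct^{-7/8}$, $Ct^{-3/4}$ and $Ct^{-1/2}$. For
$t\ge1$ they are at most $Ce^{-\nu t}$, because $\dv G$ has mean zero. Note that
$K\in L^1(0,\infty)\cap L^{9/8}(0,\infty)$.

Testing against the $e_k$ shows that \eqref{eq} is equivalent to
\begin{equation}\label{mild}
u_t=S_tu_0+z_t-\int_0^tS_{t-r}\dv A(u_r)\,\dd r,\qquad
z_t=\eta_t+\nu\int_0^t\Delta S_{t-r}\eta_r\,\dd r .
\end{equation}
The function $z$ is defined for every continuous path $W$ and depends linearly
on it. When $W$ is Brownian, the coefficients of $z_t$ on the modes $e_k$,
$k\in\cZ_0$, are centered Ornstein--Uhlenbeck processes of bounded variance.

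\subsection{Local solutions and an a priori estimate}

\begin{lemma}\label{l:loc}
For every $u_0\in X$ and every continuous path $W$ with $W_0=0$, equation
\eqref{mild} has a unique maximal solution $u\in C([0,\tau),X)$. If
$\tau<\infty$, then $\|u_t\|_{L^\infty}\to\infty$ as $t\uparrow\tau$. Moreover:
\begin{itemize}
\item[(a)] the set $\{\tau>T\}$ is open in $X\times\mathcal W_T$, and on it the
map $(u_0,W)\mapsto u\in C([0,T],X)$ is $C^1$;
\item[(b)] $u\in C((0,\tau),C^s)$ and $u-\eta\in C^1((0,\tau),C^s)$ for every $s$;
\item[(c)] if $u_0\in H^\nn$, then $u\in C([0,\tau),H^\nn)$.
\end{itemize}
\end{lemma}

\begin{proof}
The spaces $C^s$ and $W^{\nn,2}$ are algebras, so $u\mapsto A(u)$ is smooth on
each of them and Lipschitz on bounded sets. By \eqref{heat}, the contraction
principle solves \eqref{mild} uniquely in $X$, on a time interval that depends
only on bounds for $\|u_0\|_{L^\infty}$ and $|W|$. This gives the maximal
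solution and the blow-up criterion.

Part (a) follows from the implicit function theorem. Indeed, the linearization
of \eqref{mild} in $u$ is the identity plus a Volterra operator with integrable
kernel. That operator has norm less than $1$ for the norm
$\sup_{t\le T}e^{-\lambda t}\|u_t\|_{L^\infty}$ when $\lambda$ is large.

For (b), suppose that $u$ is locally bounded in $C^s$ on $(0,\tau)$, as it is for
$s=0$. Restart \eqref{mild} at any positive time and apply \eqref{heat}. This
shows that $u$ is locally bounded in $C^{s+1/2}$. By induction $u$ is locally
bounded in every $C^s$, and by interpolation it is continuous in every $C^s$. The
claim about $u-\eta$ now follows from the equation.

For (c), the contraction principle also applies in $H^\nn$. By uniqueness in $X$,
$u$ is therefore continuous in $H^\nn$ near $t=0$. Part (b) covers $t>0$.
\end{proof}

From now on $W$ is Brownian. The solution up to time $t$ depends only on
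$W|_{[0,t]}$, so it is adapted.

\begin{lemma}\label{l:mom}
For even $p\ge2$, we have
$\E\int_0^{T\wedge\tau}\|u_t\|_{L^p}^p\dd t\le C_p(\|u_0\|_{L^p}^p+T)$.
\end{lemma}

\begin{proof}
We first prove a known Poincar\'e inequality (compare
\cite[Proposition A.1]{CGV}). The function $g(r)=r|r|^{p/2-1}$ satisfies
$|r-r'|^p\le2^{p-2}|g(r)-g(r')|^2$. For a smooth $u$ of mean zero, Jensen's
inequality and the usual Poincar\'e inequality give
\begin{align*}
\|u\|_{L^p}^p&\le\iint|u(x)-u(y)|^p\,\dd x\,\dd y
\le2^{p-2}\iint|g(u(x))-g(u(y))|^2\,\dd x\,\dd y\\
&\le2^{p-1}\|\nabla g(u)\|^2=C\int u^{p-2}|\nabla u|^2\,\dd x .
\end{align*}
For $0<t<\tau$, Lemma~\ref{l:loc}(b) allows us to apply It\^o's formula to
$u_t(x)^p$ and integrate in $x$. The flux term disappears, since
$u^{p-1}\dv A(u)$ is a divergence. The inequality above and Young's inequality
then give
\begin{align*}
\dd\|u_t\|_{L^p}^p
&=p(p-1)\int u_t^{p-2}\Big(\frac12\sum_kb_k^2e_k^2-\nu|\nabla u_t|^2\Big)
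\dd x\,\dd t+p\langle u_t^{p-1},\dd\eta_t\rangle\\
&\le\big(C-c\|u_t\|_{L^p}^p\big)\dd t+p\langle u_t^{p-1},\dd\eta_t\rangle .
\end{align*}
The integrated inequality extends to the initial time $0$ by continuity. Stop at
time $T$ or when $\|u_t\|_{L^\infty}$ first reaches $R$, whichever is earlier. Take
expectations and let $R\to\infty$.
\end{proof}

\subsection{Well-posedness and the Markov property}

\begin{proof}[Proof of Proposition~\ref{p:wp}]
By \eqref{mild} and \eqref{heat}, for $t<\tau$,
\begin{equation}\label{hold}
\|u_t-S_tu_0\|_{C^{1/4}}\le\|z_t\|_{C^{1/4}}
+\int_0^tK(t-r)\|A(u_r)\|_{L^{2d}}\,\dd r .
\end{equation}
Lemma~\ref{l:mom} with $p=18dq$ shows that $r\mapsto\|A(u_r)\|_{L^{2d}}$ belongs
almost surely to $L^9(0,T\wedge\tau)$. Since $K\in L^{9/8}$, H\"older's inequality
shows that $\|u_t\|_{L^\infty}$ is bounded on $[0,T\wedge\tau)$. As $T$ is
arbitrary, $\tau=\infty$ almost surely.

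The regularity statements and \eqref{mom} now follow from the two lemmas. The
Markov property follows from pathwise uniqueness and the independence and
stationarity of the increments of $W$. The Feller property follows from
Lemma~\ref{l:loc}(a) and dominated convergence.
\end{proof}

\section{Proof of Proposition~\ref{p:key}}\label{s:key}

Set
\[
y=Tw,\qquad\psi=\arsinh y,\qquad\Phi(r)=\int_0^r\arctan s\,\dd s .
\]
Then $y$ solves \eqref{lin}, $\Phi''(r)=1/(1+r^2)$, and
$\nabla\psi=\nabla y/\sqrt{1+y^2}$. Integrating by parts, we get for $t>0$
\begin{equation}\label{ent}
\frac{\dd}{\dd t}\int\Phi(y)\,\dd x
=-\nu\|\nabla\psi\|^2+\int\frac{y}{\sqrt{1+y^2}}\,a\cdot\nabla\psi\,\dd x
\le-\frac\nu2\|\nabla\psi\|^2+\frac1{2\nu}\|a\|^2 .
\end{equation}
Since $0\le\Phi(r)\le\frac\pi2|r|$, integration in time gives
\begin{equation}\label{grad}
\frac1T\int_0^T\|\nabla\psi_t\|^2\dd t
\le\frac\pi\nu\|w_0\|_{L^1}+\frac1{\nu^2T}\int_0^T\|a_t\|^2\dd t .
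\end{equation}
Because $w$ has mean zero, the Poincar\'e inequality, whose constant on $\T^d$ is
$1$, gives
\[
2\int w\psi\,\dd x=2\int w\Big(\psi-\int\psi\Big)\dd x
\le\|w\|^2+\|\nabla\psi\|^2 .
\]
On the other hand, $w\psi\ge0$ everywhere. Where $|w|\ge T^{-1/2}$, we have
$|\psi|\ge\arsinh\sqrt T\ge\frac12\log T$. Hence
$|w|\le T^{-1/2}+2w\psi/\log T$ at every point, and so
\[
\|w_t\|_{L^1}\le\frac1{\sqrt T}+\frac{\|w_t\|^2+\|\nabla\psi_t\|^2}{\log T}.
\]
Averaging over $[0,T]$ and inserting \eqref{grad} completes the proof. \qed

\begin{remark}
Inequality \eqref{ent} holds for $y=\lambda w$ with any $\lambda>0$. Integrating
it in time, dividing by $\lambda$ and letting $\lambda\to\infty$ recovers the
classical fact that $\|w_t\|_{L^1}$ is non-increasing. So \eqref{sync} improves to
$\E\|u_T-v_T\|_{L^1}\le C(u_0,v_0)/\log T$, and $\|u_T-v_T\|_{L^1}\to0$ almost
surely.
\end{remark}

\section{Proof of Proposition~\ref{p:span}}\label{s:span}

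\emph{Step 1: roughness of the path.} Fix $t$ and an open ball
$B\subset\R^{\cZ_0}$. The events $\{\sqrt n\,(W_{t+1/n}-W_t)\in B\}$ all have the
same positive probability. So infinitely many of them occur with positive
probability, and hence with probability one by Blumenthal's zero--one law.

Apply this to countably many times and balls. Almost surely, for every rational
$t\in(0,1)$ and every $j\in\cZ_0$, there are $\delta_n\downarrow0$ such that
$(W_{t+\delta_n}-W_t)/\sqrt{\delta_n}$ tends to the $j$-th coordinate vector. Fix
such a path with $\tau>1$. By Lemma~\ref{l:loc}(b),
\begin{equation}\label{rough}
\frac{u_{t+\delta_n}-u_t}{\sqrt{\delta_n}}\longrightarrow b_je_j
\quad\text{uniformly on }\T^d .
\end{equation}

\emph{Step 2: duality.} Let $\phi\in F$ be orthogonal to all the $D\Psi(W)h_i$. We
must show that $\phi=0$. Consider the backward equation
\begin{equation}\label{adj}
\partial_t\varrho+\nu\Delta\varrho+A'(u)\cdot\nabla\varrho=0,\qquad\varrho_1=\phi .
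\end{equation}
Its coefficient is bounded and lies in $C((0,1],C^s)$ for every $s$. By standard
linear parabolic theory, it has a solution $\varrho$ that belongs to
$C([0,1],L^2)\cap C^1((0,1),C^s)$ for every $s$.

The derivative $\zeta$ of $u$ in a smooth direction $h\in\mathcal W_1$ is a weak
solution of
\[
\partial_t\zeta+\dv(A'(u)\zeta)=\nu\Delta\zeta+\sum_{j\in\cZ_0}b_j\dot h^je_j,
\qquad\zeta_0=0 .
\]
Testing against $\varrho$ gives
\[
\langle D\Psi(W)h,\phi\rangle=\langle\zeta_1,\phi\rangle
=\sum_{j\in\cZ_0}b_j\int_0^1\dot h^j(t)\langle\varrho_t,e_j\rangle\,\dd t .
\]
The $\dot h_i$ form a basis and $b_j\ne0$, so $\langle\varrho_t,e_j\rangle=0$ for all
$t$ and all $j\in\cZ_0$. By the symmetry of $\cZ_0$, this says that $\cZ_0$ is
contained in
\[
\Lambda=\Big\{k\in\Z^d:\ \int e^{ik\cdot x}\varrho_t\,\dd x=0
\text{ for all }t\in(0,1)\Big\}.
\]

\emph{Step 3: induction.} For $m\ge1$, let $V_m$ be the complex vector space of
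continuous functions $g$ on $\T^d$ such that
\begin{equation}\label{Vm}
\int g\,A^{(m)}(u_t)\cdot\nabla\varrho_t\,\dd x=0\qquad\text{for all }t\in(0,1).
\end{equation}
If $k\in\Lambda$, testing \eqref{adj} against $e^{ik\cdot x}$ shows that
$e^{ik\cdot x}\in V_1$.

Let $g\in V_m$ and $j\in\cZ_0$, and let $t$ be rational. Subtract \eqref{Vm} at time
$t$ from \eqref{Vm} at time $t+\delta_n$, and divide by $\sqrt{\delta_n}$. The
increment of $\nabla\varrho$ is $O(\delta_n)$, so \eqref{rough} gives in the limit
\[
b_j\int g\,e_j\,A^{(m+1)}(u_t)\cdot\nabla\varrho_t\,\dd x=0 .
\]
By continuity this holds for all $t\in(0,1)$. Thus $ge_j\in V_{m+1}$ for all
$j\in\cZ_0$. By the symmetry of $\cZ_0$, also $ge^{ij\cdot x}\in V_{m+1}$.

Applying this $q-1$ times gives $e^{i(k+\ell)\cdot x}\in V_q$ for all $k\in\Lambda$
and $\ell\in\mathbb L$. Since $A^{(q)}=q!\,c_q$, an integration by parts shows that
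$k+\ell\in\Lambda$ whenever $c_q\cdot(k+\ell)\ne0$. By induction,
$\cZ_\infty\subset\Lambda$. Letting $t\to1$, we find that $\phi$ is orthogonal to
$\tilde H$. But $\phi\in F\subset\tilde H$, so $\phi=0$. \qed

\appendix
\section{Existence of an invariant measure}\label{s:ex}

\begin{proof}[Proof of Proposition~\ref{p:ex}]
Take $u_0=0$ and integrate \eqref{hold} over $[0,T]$. Using \eqref{mom} with
$p=2dq$, we obtain
\[
\frac1T\,\E\int_0^T\|u_t\|_{C^{1/4}}\dd t
\le\sup_{t\ge0}\E\|z_t\|_{C^{1/4}}
+\frac{\|K\|_{L^1}}T\,\E\int_0^T\|A(u_r)\|_{L^{2d}}\dd r\le C .
\]
Bounded subsets of $C^{1/4}\cap X$ are relatively compact in $X$. By Markov's
inequality, the measures $\frac1T\int_0^TP_t(0,\cdot)\,\dd t$ are therefore tight
on $X$, and they converge weakly along some sequence $T\to\infty$. By the
Krylov--Bogoliubov theorem \cite[Section 3.1]{DZ}, any such limit of time averages
of a Feller semigroup is invariant.
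\end{proof}

\end{document}
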